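\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{statement}{Main result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\ltd}{L^{2}(\bo;\R^{d})}
\newcommand{\pot}{\mathcal{P}}
\newcommand{\cau}{\mathcal{C}}
\newcommand{\nablat}{\nabla_{\!\mathrm{T}}}
\DeclareMathOperator{\dv}{div}

\title{\textbf{\large Decomposition of $L^{2}$-vector fields on Lipschitz surfaces:\\ a proof without inversion of layer potentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baratchart, Gerhards and Kegeles found four ways to split a square integrable vector field on the boundary of a bounded Lipschitz domain in $\R^{d}$, $d\geq3$, into Hardy fields and magnetically silent fields. Two of the splittings are always orthogonal, and the other two are orthogonal exactly on spheres. We give a short proof of their theorem. Cauchy's formula shows that the two Hardy spaces make a positive angle, and all four splittings then follow by duality. From the theory of layer potentials we use only the classical $L^{2}$ bound. No boundary operator is inverted, and the characterization of spheres is proved directly.
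\end{abstract}

\section{Introduction}

In inverse potential problems, direct sum decompositions separate the part of a source that can be measured from the part that cannot. Think of a thin magnetized shell, modelled by a square integrable vector field on the boundary of a domain $\Omega$. The field is called \emph{silent} on one side of $\bo$ if its scalar potential vanishes on that side. This gives a first triple of spaces:
\begin{itemize}
\setlength\itemsep{-2pt}
\item[$D$] the fields that are silent on both sides;
\item[$I$] the fields that are silent inside and orthogonal to $D$;
\item[$O$] the fields that are silent outside and orthogonal to $D$.
\end{itemize}
A second triple comes from harmonic analysis. It consists of the Hardy spaces $H_{+}$ and $H_{-}$ of boundary values of inner and outer harmonic gradients, and the space $D_{f}$ of divergence-free tangent fields. The corresponding splitting is the Hardy-Hodge decomposition. It is treated on hyperplanes in \cite{BDQ1} and on Lipschitz hypersurfaces in \cite{BDQ2}; see \cite{HGR} for a recent use in geomagnetism.

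Baratchart, Gerhards and Kegeles \cite{BGK} determined how the two triples are related on a Lipschitz surface. Their proof starts from the $L^{2}$ bound for layer potentials \cite{CMM}. It then uses the jump relations, Verchota's invertibility theorems for the single and double layer potentials \cite{Ver}, the well-posedness of the Dirichlet and Neumann problems, and the equilibrium density. For the sphere it quotes the theorem that only balls have a self-adjoint double layer potential \cite{HMMPT,Lim}. Later work also proceeds through boundary integral operators. The extension to the Helmholtz equation in $\R^{3}$ uses Calder\'on projectors \cite{BHV}, and the analogue for $H^{1/2}$-fields on smoother surfaces uses Verchota's theorems \cite{FK}.

We show that the $L^{2}$ bound is the only item on this list that is needed. We prove the main result of \cite{BGK} in full, in several parts.

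\begin{statement}
Suppose that $\Omega\subset\R^{d}$, $d\geq3$, is a bounded Lipschitz domain with connected boundary. Then $D=D_{f}$ (Lemma \ref{lem:D}). There are orthogonal direct sums
\begin{align*}
\ltd&=I\oplus H_{-}\oplus D=H_{+}\oplus O\oplus D&&(\text{Theorem \ref{thm:orth}})
\end{align*}
and topological direct sums
\begin{align*}
\ltd&=H_{+}+H_{-}+D_{f}&&(\text{Theorem \ref{thm:HH}}),\\
\ltd&=I+O+D&&(\text{Theorem \ref{thm:IOD}}).
\end{align*}
Each of the last two is orthogonal precisely when $\bo$ is a sphere, and then $I=H_{+}$ and $O=H_{-}$ (Theorem \ref{thm:sphere} and Corollary \ref{cor:sphere}).
\end{statement}

The idea is as follows. The potential of $f$ at $x$ is the scalar product of $f$ with the field of a point source at $x$. So the point source fields span a dense subspace of $D^{\perp}$, and each of them lies in $H_{+}$ or in $H_{-}$. To pass from density to a decomposition it suffices to know that $H_{+}$ and $H_{-}$ are closed and make a positive angle. Both facts are read off from Cauchy's formula, which recovers $h_{+}$ and $h_{-}$ from $h_{+}+h_{-}$.

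The ingredients are classical, and our contribution is the shorter route through them. The Cauchy formula is the vector part of the one in Clifford analysis, where it is the standard means of splitting a function into Hardy components \cite{GM}. Baratchart, Dang and Qian brought Clifford analysis to the Hardy-Hodge decomposition \cite{BDQ1,BDQ2}; we know the preprint \cite{BDQ2} only in outline. The same integral is the divergence-free double layer potential of Fukushima, Ji and Kang \cite{FJK}. Testing against point sources is the usual duality proof of Runge's theorem. The link between silence and vanishing distributional divergence appears in \cite{BVHNS}. Finally, the chord identity \eqref{eq:chord} is known to characterize spheres \cite{Boas,Lim,HMMPT}. We prove this by integrating it twice.

Section \ref{sec:prelim} fixes notation and states the quoted estimate. Sections \ref{sec:orth} and \ref{sec:skew} establish the decompositions, and Section \ref{sec:sphere} treats the sphere. Two limiting arguments in local coordinates are carried out in the appendix.

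\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Conventions}

Put $\Omega_{+}=\Omega$ and $\Omega_{-}=\R^{d}\setminus\overline{\Omega}$. We write $\sigma$ for the surface measure on $\bo$, $\eta$ for the outer unit normal, and $|\Omega|$ for the volume. A dot denotes the Euclidean scalar product, while $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^{2}(\sigma)$. A \emph{field} on $\bo$ is an element of $\ltd$. The letter $c$ stands for constants that depend only on $\Omega$ and on the cones fixed below.

A field $f$ belongs to $D_{f}$ if $f\cdot\eta=0$ a.e.\ and $\langle f,\nablat\psi\rangle=0$ for all Lipschitz functions $\psi$ on $\bo$, where $\nablat$ is the tangential gradient. By density one may equally test with all $\psi\in W^{1,2}(\bo)$.

\paragraph{Cylinders and cones.}
The boundary is covered by finitely many open cylinders $U_{m}$. Each has orthonormal coordinates $(y,s)\in\R^{d-1}\times\R$ in which $U_{m}\cap\bo$ is the graph of a Lipschitz function $\gamma_{m}$ over the base of the cylinder, and $U_{m}\cap\Omega$ is the part below the graph. Let $z_{m}$ be the unit vector in the $s$-direction.

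As in \cite{BGK,Ver}, we fix a regular family of truncated nontangential cones $\Gamma_{\pm}(p)\subset\Omega_{\pm}$ with vertices $p\in\bo$. These cones are convex and contain the directions of the cylinders: for some $t_{0}>0$,
\begin{equation}\label{eq:cones}
p\mp tz_{m}\in\Gamma_{\pm}(p)\qquad(p\in U_{m}\cap\bo,\ 0<t<t_{0}).
\end{equation}
For $F$ defined on $\Omega_{+}$, on $\Omega_{-}$, or on both, $F^{M}(p)$ is the supremum of $|F|$ over the corresponding cone or cones at $p$. Nontangential limits are taken within these cones.

\subsection{Potentials}

\paragraph{Point sources.}
Let $\omega$ be the area of the unit sphere in $\R^{d}$, and let $E(x)=-|x|^{2-d}/((d-2)\omega)$, so that $\Delta E=\delta_{0}$. The field of a point source at $x$ is
\[
k_{x}(q)=\nabla E(q-x)=\frac{q-x}{\omega|q-x|^{d}}.
\]
For a scalar function $g\in L^{2}(\bo)$ put
\[
Rg(x)=\int_{\bo}k_{x}\,g\,d\sigma\qquad(x\notin\bo),
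\]
with components $R_{1}g,\dots,R_{d}g$. Thus $Rg=-\nabla E*(g\sigma)$ is minus the gradient of the single layer potential. It is locally integrable on $\R^{d}$, because $\nabla E$ is, and
\begin{equation}\label{eq:R}
\Delta R_{i}g=-\partial_{i}(g\sigma),\qquad
|Rg(x)|\leq c\,\|g\|\operatorname{dist}(x,\bo)^{1-d}.
\end{equation}
Here and below, derivatives on $\R^{d}$ are taken in the sense of distributions. We quote the estimate of Coifman, McIntosh and Meyer in its nontangential form.

\begin{thm}[{\cite{CMM}; see \cite[lem.~1.3]{Ver}}]\label{thm:CMM}
For all $g\in L^{2}(\bo)$ we have $\|(Rg)^{M}\|\leq c\,\|g\|$.
\end{thm}

\paragraph{The scalar potential.}
A field $f$ has the potential
\[
\pot f(x)=\langle f,k_{x}\rangle=\sum_{i}R_{i}f_{i}(x)\qquad(x\notin\bo).
\]
Let $N_{\pm}$ be the space of fields whose potential vanishes on $\Omega_{\pm}$. The first triple of the introduction is then\footnote{These are the spaces defined in the introduction of \cite{BGK} and used in its proofs. Section 3 of the arXiv version also writes $I$ as $N_{+}\cap N_{-}^{\perp}$. This should be read as in \eqref{eq:DIO}, and likewise for $O$.}
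\begin{equation}\label{eq:DIO}
D=N_{+}\cap N_{-},\qquad I=N_{+}\cap D^{\perp},\qquad O=N_{-}\cap D^{\perp}.
\end{equation}

\paragraph{The Cauchy integral.}
For a field $f$, define $\cau f\colon\R^{d}\setminus\bo\to\R^{d}$ by
\begin{equation}\label{eq:C}
(\cau f)_{j}=R_{j}(f\cdot\eta)+\sum_{i}R_{i}(\eta_{i}f_{j}-\eta_{j}f_{i}).
\end{equation}
On normal fields the sum drops out, so $\cau(g\eta)=Rg$. Since $\eta$ is bounded, Theorem \ref{thm:CMM} gives
\begin{equation}\label{eq:Cbound}
\|(\cau f)^{M}\|\leq c\,\|f\|.
\end{equation}

\section{Orthogonal decompositions}\label{sec:orth}

In this section we identify the orthogonal complements of the null spaces $N_{\pm}$.

\paragraph{Hardy spaces.}
Let $u$ be harmonic in $\Omega_{\pm}$ with $(\nabla u)^{M}\in L^{2}(\bo)$. In the case of $\Omega_{-}$, assume also that $u$ tends to zero at infinity. Then $\nabla u$ has a nontangential limit $h$ at almost every boundary point \cite{HW,Dah}. By definition, $H_{\pm}$ is the space of all fields $h$ that arise in this way. We call $\nabla u$ an \emph{extension} of $h$.

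\begin{thm}\label{thm:orth}
We have $H_{+}=N_{-}^{\perp}$, $H_{-}=N_{+}^{\perp}$ and $H_{+}+H_{-}=D^{\perp}$. Moreover,
\[
\ltd=I\oplus H_{-}\oplus D=H_{+}\oplus O\oplus D,
\]
and both sums are orthogonal.
\end{thm}

We first estimate the angle between the Hardy spaces and then describe $D$. The theorem will follow by comparing $H_{\pm}$ with spans of point sources.

\subsection{The angle between the Hardy spaces}

\begin{lem}[Cauchy's formula]\label{lem:cauchy}
Let $h_{\pm}\in H_{\pm}$ have extensions $\nabla u_{\pm}$, and let $h=h_{+}+h_{-}$. Then $\cau h=\nabla u_{+}$ in $\Omega_{+}$ and $\cau h=-\nabla u_{-}$ in $\Omega_{-}$.
\end{lem}

\begin{proof}
Put $F=\pm\nabla u_{\pm}$ on $\Omega_{\pm}$. Off $\bo$ it has zero divergence and zero curl, and its jump across $\bo$ is $h$. Integration by parts (Lemma \ref{lem:parts}) shows that, on $\R^{d}$,
\begin{equation}\label{eq:divcurl}
\dv F=-(h\cdot\eta)\,\sigma,\qquad
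\partial_{i}F_{j}-\partial_{j}F_{i}=-(\eta_{i}h_{j}-\eta_{j}h_{i})\,\sigma.
\end{equation}
Comparing with \eqref{eq:R} and \eqref{eq:C}, we find
\[
\Delta F_{j}=\partial_{j}\dv F+\sum_{i}\partial_{i}(\partial_{i}F_{j}-\partial_{j}F_{i})=\Delta(\cau h)_{j}.
\]
By Weyl's lemma, $F-\cau h$ extends harmonically to $\R^{d}$. It tends to zero at infinity, by \eqref{eq:R} and the interior gradient estimate for $u_{-}$. Hence it vanishes.
\end{proof}

\begin{cor}\label{cor:angle}
The spaces $H_{+}$ and $H_{-}$ are closed, and
\begin{equation}\label{eq:angle}
\|h_{+}\|+\|h_{-}\|\leq c\,\|h_{+}+h_{-}\|\qquad(h_{\pm}\in H_{\pm}).
\end{equation}
In particular, $H_{+}\cap H_{-}=\{0\}$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:cauchy}, $|h_{\pm}|\leq(\cau(h_{+}+h_{-}))^{M}$ a.e. So \eqref{eq:angle} follows from \eqref{eq:Cbound}.

Fix a sign and let $h_{n}\in H_{\pm}$ converge to a field $h$. By \eqref{eq:R}, the extensions $\pm\cau h_{n}$ converge to $\pm\cau h$ locally uniformly in $\Omega_{\pm}$. The limit is therefore divergence-free and has zero integral along closed paths, so it equals $\nabla u$ with $u$ harmonic. In the outer case, $\nabla u=O(|x|^{1-d})$ with $d\geq3$. Integration along rays and great circles then shows that $u$ has a finite limit at infinity, which we subtract. By \eqref{eq:Cbound}, $\nabla u$ is the extension of some $h'\in H_{\pm}$, and
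\[
\|h'-h_{n}\|\leq\|(\cau(h-h_{n}))^{M}\|\leq c\,\|h-h_{n}\|\to0.
\]
Thus $h=h'\in H_{\pm}$.
\end{proof}

\subsection{Silent fields and point sources}

Let $G$ be the closure in $\ltd$ of $\{(\nabla\varphi)|_{\bo}:\varphi\in C_{c}^{\infty}(\R^{d})\}$. These are full gradients, with their normal components.

\begin{lem}\label{lem:D}
We have $D=G^{\perp}=D_{f}$, and $H_{\pm}\subset D^{\perp}$.
\end{lem}

\begin{proof}
By \eqref{eq:R}, $\Delta\pot f=-\dv(f\sigma)$ and $\pot f$ tends to zero at infinity. As $\bo$ has zero volume, it follows that $\pot f$ vanishes off $\bo$ if and only if $\dv(f\sigma)=0$. This says that $D=G^{\perp}$.

If $f\in D_{f}$, then $\langle f,\nabla\varphi\rangle=\langle f,\nablat\varphi\rangle=0$ for smooth $\varphi$, so $D_{f}\subset G^{\perp}$. On the other hand, mollification and translation (Lemma \ref{lem:approx}) show that $G$ contains the normal fields, the tangential gradients of Lipschitz functions, and $H_{\pm}$. Hence $G^{\perp}\subset D_{f}$ and $H_{\pm}\subset G=D^{\perp}$.
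\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
Let $K_{\pm}$ be the closed linear span of $\{k_{x}:x\in\Omega_{\mp}\}$ in $\ltd$. Since $\pot f(x)=\langle f,k_{x}\rangle$, we have
\[
K_{\pm}^{\perp}=N_{\mp},\qquad(K_{+}+K_{-})^{\perp}=D.
\]
For $x\in\Omega_{\mp}$, the function $E(\cdot-x)$ is harmonic near $\overline{\Omega}_{\pm}$, has bounded gradient on $\Omega_{\pm}$, and tends to zero at infinity. So $k_{x}\in H_{\pm}$, and $K_{\pm}\subset H_{\pm}$ because $H_{\pm}$ is closed. By \eqref{eq:angle} the sum $K_{+}+K_{-}$ is closed, and therefore
\[
K_{+}+K_{-}=D^{\perp}.
\]
Now let $h\in H_{+}$. By Lemma \ref{lem:D} we can write $h=g_{+}+g_{-}$ with $g_{\pm}\in K_{\pm}$. Then $h-g_{+}=g_{-}$ lies in $H_{+}\cap H_{-}=\{0\}$. Hence $H_{+}=K_{+}$, and in the same way $H_{-}=K_{-}$. This proves the first three identities of the theorem.

In view of \eqref{eq:DIO}, we obtain
\begin{equation}\label{eq:IO}
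I=D^{\perp}\cap H_{-}^{\perp},\qquad O=D^{\perp}\cap H_{+}^{\perp}.
\end{equation}
Since $H_{\pm}$ are closed subspaces of $D^{\perp}$, this means that $D^{\perp}=I\oplus H_{-}=H_{+}\oplus O$.
\end{proof}

\section{Skew-orthogonal decompositions}\label{sec:skew}

The two remaining sums come from a single projection and its adjoint.

\begin{thm}\label{thm:HH}
We have the topological direct sum $\ltd=H_{+}+H_{-}+D_{f}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:orth} and Lemma \ref{lem:D}, $H_{+}+H_{-}$ is the orthogonal complement of the closed space $D_{f}$. By \eqref{eq:angle} this sum is direct, with bounded projections.
\end{proof}

Let $\Pi\colon D^{\perp}\to D^{\perp}$ be the projection onto $H_{+}$ along $H_{-}$, and let $\Pi^{\star}$ be its adjoint in the Hilbert space $D^{\perp}$. By Lemma \ref{lem:cauchy}, $\Pi f$ is the nontangential limit of $\cau f$ from inside.

\begin{thm}\label{thm:IOD}
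The operator $\Pi^{\star}$ is the projection of $D^{\perp}$ onto $I$ along $O$. Consequently, we have the topological direct sum $\ltd=I+O+D$.
\end{thm}

\begin{proof}
The adjoint of a bounded projection is a bounded projection. Its null space is the orthogonal complement in $D^{\perp}$ of the range $H_{+}$ of $\Pi$. Its range is the null space of $1-\Pi^{\star}$, that is, the orthogonal complement in $D^{\perp}$ of $H_{-}$. By \eqref{eq:IO}, these spaces are $O$ and $I$.
\end{proof}

\begin{rem}
Besides the main result, \cite{BGK} contains formulas for the orthogonal projections in terms of inverses of boundary operators. We neither use nor rederive them. A substitute on $D^{\perp}$ is the identity of Kerzman and Stein \cite{KS}. The orthogonal projection $P_{+}$ of $D^{\perp}$ onto $H_{+}$ satisfies $P_{+}\Pi=\Pi$ and $P_{+}\Pi^{\star}=P_{+}$, whence
\[
P_{+}=\Pi\,(1+\Pi-\Pi^{\star})^{-1}.
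\]
The inverse exists because $\Pi-\Pi^{\star}$ is skew-adjoint. For $H_{-}$, replace $\Pi$ by $1-\Pi$.
\end{rem}

\section{The case of the sphere}\label{sec:sphere}

The space $D=D_{f}$ is always orthogonal to $H_{\pm}$, $I$ and $O$. So the sums of Section \ref{sec:skew} are orthogonal exactly when their first two terms are.

\begin{thm}\label{thm:sphere}
We have $H_{+}\perp H_{-}$ precisely when $\bo$ is a sphere.
\end{thm}

\begin{proof}
Let $\Omega$ be the ball of radius $r$ about the origin, and take $a\in\Omega_{+}$, $b\in\Omega_{-}$. The function $w(q)=(q-a)\cdot k_{b}(q)$ is harmonic near $\overline{\Omega}$, since $\Delta w=(q-a)\cdot\Delta k_{b}+2\dv k_{b}=0$ there. Poisson's formula gives
\[
0=w(a)=\frac{r^{2}-|a|^{2}}{\omega r}\int_{\bo}\frac{w(q)}{|q-a|^{d}}\,d\sigma(q)
=\frac{r^{2}-|a|^{2}}{r}\,\langle k_{a},k_{b}\rangle.
\]
Thus $H_{-}=K_{-}$ is orthogonal to $H_{+}=K_{+}$.

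Conversely, suppose that $H_{+}\perp H_{-}$, so that $\Pi=\Pi^{\star}$. Let $A,B\subset\bo$ be disjoint compact sets. The normal fields $1_{A}\eta$ and $1_{B}\eta$ lie in $D_{f}^{\perp}=D^{\perp}$. The integral $\cau(1_{B}\eta)=R1_{B}$ is continuous off $B$, so
\[
\Pi(1_{B}\eta)(p)=\int_{B}k_{p}\,d\sigma\qquad\text{for a.e.\ }p\in A.
\]
The same holds with $A$ and $B$ exchanged. Therefore
\begin{align*}
0&=\langle\Pi(1_{B}\eta),1_{A}\eta\rangle-\langle1_{B}\eta,\Pi(1_{A}\eta)\rangle\\
&=\int_{A}\int_{B}\frac{(q-p)\cdot(\eta(p)+\eta(q))}{\omega|q-p|^{d}}\,d\sigma(q)\,d\sigma(p).
\end{align*}
As $A$ and $B$ are arbitrary, we obtain the chord identity
\begin{equation}\label{eq:chord}
(q-p)\cdot(\eta(p)+\eta(q))=0\qquad\text{for a.e.\ }(p,q)\in\bo\times\bo.
\end{equation}

Choose the origin so that $\int q\,d\sigma(q)=0$. For $v\in\R^{d}$, the divergence theorem gives
\begin{equation}\label{eq:moments}
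\int\eta\,d\sigma=0,\qquad
\int q\cdot\eta(q)\,d\sigma(q)=d\,|\Omega|,\qquad
\int(q\cdot v)\,\eta(q)\,d\sigma(q)=|\Omega|\,v.
\end{equation}
Integrating \eqref{eq:chord} in $q$, we find that $p\cdot\eta(p)=r$ a.e., where $r=d\,|\Omega|/\sigma(\bo)$. So \eqref{eq:chord} reduces to $q\cdot\eta(p)=p\cdot\eta(q)$. Multiply this by $\eta(q)$ and integrate in $q$ once more. The result is
\[
\eta(p)=Qp\quad\text{a.e.},\qquad\text{where}\quad Q=\frac{1}{|\Omega|}\int\eta\,\eta^{t}\,d\sigma.
\]
The symmetric matrix $Q$ is positive definite. Indeed, if $v\cdot\eta=0$ a.e., then the last identity in \eqref{eq:moments} yields $|\Omega|\,|v|^{2}=0$. By continuity,
\begin{equation}\label{eq:ellipsoid}
p\cdot Qp=r\quad\text{and}\quad|Qp|=1\qquad\text{for all }p\in\bo.
\end{equation}
The first equation places $\bo$ on an ellipsoid. The inside and the outside of this ellipsoid are connected and miss $\bo$, so each lies in $\Omega_{+}$ or in $\Omega_{-}$. Since $\Omega$ is bounded, open and nonempty, the outside lies in $\Omega_{-}$ and the inside in $\Omega_{+}$. Hence $\bo$ is the whole ellipsoid, and every eigenvalue $\lambda$ of $Q$ has an eigenvector $p\in\bo$. For this $p$, \eqref{eq:ellipsoid} reads $\lambda|p|^{2}=r$ and $\lambda|p|=1$, so $\lambda=1/r$. Thus $\bo$ is the sphere $|p|=r$.
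\end{proof}

\begin{cor}\label{cor:sphere}
We have $I\perp O$ precisely when $\bo$ is a sphere. In that case $I=H_{+}$ and $O=H_{-}$.
\end{cor}

\begin{proof}
A bounded projection is self-adjoint exactly when its range and null space are orthogonal. By Theorem \ref{thm:IOD}, the conditions $I\perp O$ and $H_{+}\perp H_{-}$ are therefore both equivalent to $\Pi=\Pi^{\star}$, and Theorem \ref{thm:sphere} applies. If $\Pi=\Pi^{\star}$, then the ranges $H_{+}$ and $I$ agree, and so do the null spaces $H_{-}$ and $O$.
\end{proof}

\appendix
\section{Appendix}

We supply the two limiting arguments used in Section \ref{sec:orth}. They rely only on the definitions. When working in one cylinder $U=U_{m}$, we drop the index $m$.

\begin{lem}\label{lem:parts}
Let $h_{\pm}\in H_{\pm}$ have extensions $\nabla u_{\pm}$. Put $h=h_{+}+h_{-}$ and $F=\pm\nabla u_{\pm}$ on $\Omega_{\pm}$. Then $F$ is locally integrable on $\R^{d}$ and satisfies \eqref{eq:divcurl}.
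\end{lem}

\begin{proof}
Both assertions are local, and they are clear off $\bo$. So it suffices to prove them in $V=\{(y,s)\in U:|s-\gamma(y)|<t_{0}/2\}$. For $0\leq t<t_{0}/2$, set $F^{t}(x)=F(x\mp tz)$ on $V\cap\Omega_{\pm}$. By \eqref{eq:cones},
\[
|F^{t}(y,s)|\leq F^{M}(y,\gamma(y)),
\]
and the right-hand side is integrable on $V$. In particular, so is $F=F^{0}$.

For $t>0$, $F^{t}$ is on each side the gradient of a function that is harmonic across $V\cap\bo$. Put $h^{t}(p)=\nabla u_{+}(p-tz)+\nabla u_{-}(p+tz)$, and let $\chi\in C_{c}^{\infty}(V)$. We apply the divergence theorem in $\Omega_{\pm}$, whose outer normal is $\pm\eta$, and add the results:
\begin{align*}
\int_{V}F^{t}\cdot\nabla\chi\,dx&=\int_{\bo}\chi\,h^{t}\cdot\eta\,d\sigma,\\
\int_{V}(F^{t}_{j}\,\partial_{i}\chi-F^{t}_{i}\,\partial_{j}\chi)\,dx&=\int_{\bo}\chi\,(\eta_{i}h^{t}_{j}-\eta_{j}h^{t}_{i})\,d\sigma.
\end{align*}
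As $t\to0$, we have $F^{t}\to F$ off $\bo$, and $h^{t}\to h$ a.e.\ with $|h^{t}|\leq2F^{M}$. Dominated convergence gives \eqref{eq:divcurl}.
\end{proof}

\begin{lem}\label{lem:approx}
The space $G$ contains \textup{(i)} the fields $g\eta$ with $g\in L^{2}(\bo)$, \textup{(ii)} the fields $\nablat\psi$ with $\psi$ Lipschitz on $\bo$, and \textup{(iii)} the spaces $H_{\pm}$.
\end{lem}

\begin{proof}
Let $\chi\in C_{c}^{\infty}(U)$, and let $v$ be a Lipschitz function on $U$ that depends on $y$ alone. Its mollifications $v_{\varepsilon}$ converge uniformly on the support of $\chi$. There $\nabla v_{\varepsilon}\to\nabla v$ boundedly and for a.e.\ $y$, hence a.e.\ on $\bo$. Since $\chi v_{\varepsilon}\in C_{c}^{\infty}(\R^{d})$, dominated convergence shows that
\begin{equation}\label{eq:chiv}
\nabla(\chi v)|_{\bo}\in G.
\end{equation}
We also fix functions $\chi_{m}\in C_{c}^{\infty}(U_{m})$ whose sum is $1$ near $\bo$.

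(i) Take $v=\gamma$ in \eqref{eq:chiv}. As $s=\gamma(y)$ on $U\cap\bo$, the space $G$ contains
\[
\bigl(\nabla(\chi s)-\nabla(\chi\gamma)\bigr)\big|_{\bo}=\chi\,(-\nabla\gamma,1)=\chi\sqrt{1+|\nabla\gamma|^{2}}\;\eta.
\]
As $\chi$ and $U$ vary, these fields span a dense subspace of the normal fields.

(ii) In $U_{m}$ put $v_{m}(y)=\psi(y,\gamma_{m}(y))$. Then $\psi=\sum_{m}\chi_{m}v_{m}$ on $\bo$. So $\nablat\psi$ differs from $\sum_{m}\nabla(\chi_{m}v_{m})|_{\bo}$ by a normal field, and it lies in $G$ by \eqref{eq:chiv} and (i).

(iii) Let $h\in H_{\pm}$ have the extension $\nabla u$. For $0<t<t_{0}$, the function
\[
\varphi_{t}(x)=\sum_{m}\chi_{m}(x)\,u(x\mp tz_{m})
\]
is defined and smooth near $\bo$, by \eqref{eq:cones}. After multiplying it by a cutoff, we see that $(\nabla\varphi_{t})|_{\bo}\in G$. Let $p\in U_{l}\cap\bo$. Since $\sum_{m}\nabla\chi_{m}(p)=0$,
\[
\nabla\varphi_{t}(p)=\sum_{m}\chi_{m}(p)\,\nabla u(p\mp tz_{m})
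+\sum_{m}\bigl[u(p\mp tz_{m})-u(p\mp tz_{l})\bigr]\nabla\chi_{m}(p),
\]
where only those $m$ with $p\in U_{m}$ occur. The first sum is bounded by $c\,(\nabla u)^{M}(p)$ and tends to $h(p)$ a.e.\ as $t\to0$. Each bracket in the second sum is at most $2t\,(\nabla u)^{M}(p)$ in absolute value, because $\Gamma_{\pm}(p)$ is convex. Hence $\nabla\varphi_{t}\to h$ in $\ltd$, and $h\in G$.
\end{proof}

\end{document}
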